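\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\arsinh}{arsinh}

\title{A short elementary proof of the Tikhomirov--Youssef theorem\\ on the Brownian convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tikhomirov and Youssef proved that, for some $c>0$ and all large $n$, the convex hull of an $n$-dimensional Brownian path over $[1,2^{cn}]$ contains the origin with probability at most $1/n$. We give a short self-contained proof. It uses one counting induction, Fubini's theorem and the reflection principle. It gives an exponentially small probability for every $c<2/\ln 2$, and this constant is optimal.
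\end{abstract}

\section{Introduction}

Let $B$ be a standard Brownian motion in $\R^n$. For $T\ge1$ put
\[
p_n(T)=\P\bigl\{0\in\conv\{B(t):1\le t\le T\}\bigr\}.
\]
By separation, $1-p_n(T)$ is the probability that $\min_{|u|=1}\max_{1\le t\le T}\langle u,B(t)\rangle<0$.

\begin{theorem}
\begin{enumerate}
\item[\rm(a)] $p_n(2^n)\le 1/n$ for all $n\ge100$.
\item[\rm(b)] For every $a\in(0,2)$ there is $b>0$ such that $p_n(e^{an})\le e^{-bn}$ for all large $n$.
\end{enumerate}
\end{theorem}

Either part implies the main theorem of Tikhomirov and Youssef \cite[Theorem~1]{TY15}, which also appears as \cite[Theorem~B]{TY17}: there are universal constants $c>0$ and $n_0$ such that $p_n(2^{cn})\le1/n$ for all $n\ge n_0$.

\paragraph{Previous results.}
The problem comes from a question of Benjamini: how many random sample points of a Brownian path are needed before their convex hull contains the origin? Eldan \cite{E} showed that the answer lies between $e^{c_1n/\log n}$ and $e^{c_2n\log n}$, and Tikhomirov and Youssef removed both logarithms. We know of two proofs of their theorem on $p_n$.

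The original proof \cite{TY15,TY17} constructs a separating direction by a doubly indexed sequence of corrections. These are controlled by singular values of Gaussian matrices, large deviation bounds for ``block statistics'', and Brownian bridge estimates. The proof gives a small unspecified $c$ and a polynomially small probability.

Recently Kabluchko \cite[Theorem~1.1 and Section~1.3]{K} found the exact formula
\[
p_n(T)=\frac2\pi\int_0^{\arsinh\sqrt{T-1}}
\Bigl(\sum_{j\ge0}\frac{x^{n+2j}}{(n+2j)!}\Bigr)\frac{dx}{\sqrt{T-1-\sinh^2x}},\qquad T>1,
\]
and deduced that $p_n(e^{an})$ tends to $0$ if $a<2$ and to $1$ if $a>2$ \cite[Corollary~1.5]{K}. This is the strongest known result, and the estimates in our theorem can also be extracted from it. Its proof expresses a discrete version of $p_n$ through Grassmann angles of polyhedral cones, computes the conic intrinsic volumes of these cones from their faces and normal cones, and then takes a scaling limit.

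For symmetric random walks with $m$ steps in general position, Kabluchko, Vysotsky and Zaporozhets \cite{KVZ} had earlier found the exact probability that the hull contains the origin, with a transition at $m\approx e^{2n}$. They counted Weyl chambers using the formulas of Whitney and Zaslavsky; other proofs are in \cite{KT,BZ}. Applied directly, their result bounds $p_n$ only from below, since sampling a path shrinks its hull. Letting the mesh tend to $0$ does not help, since their probability tends to $1$ as $m\to\infty$.

\paragraph{What is new.}
Our contribution is the proof, which needs neither a construction of the separating direction, nor an exact formula, nor a scaling limit. The main observation is that a single finite grid suffices. The hull is an independent convex set translated by the Gaussian vector $B(1)$. Hence enlarging it by $r$ in every coordinate raises the probability that it contains the origin by at most $nr$. This gives the comparison inequality \eqref{compare} below, which bounds $p_n$ from \emph{above} by a random walk probability. For the walk we then need only an upper bound, and this has a direct inductive proof with no general position assumptions.

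The ingredients have classical sources. The passage from walks to chambers in Lemma~\ref{walk} is the idea of \cite{KVZ}, in the spirit of Wendel \cite{W}. The induction in Lemma~\ref{count} is a signed version of Cover's recurrence for linearly inducible orderings \cite{C}. Lemma~\ref{shell} is a crude form of well-known bounds on Gaussian surface area; see Ball \cite{Ba}. Splitting off $B(1)$ as an independent Gaussian point is also used in \cite{K}. No result of these papers is used in Sections~2 and~3, which contain the whole proof.

\section{Three lemmas}

The hyperplanes $x_i=0$ and $x_i=\pm x_j$ ($i\ne j$) cut $\R^m$ into $2^m m!$ open convex cones, called \emph{chambers}. They are the images of
\[
C_0=\{x\in\R^m:x_1>x_2>\dots>x_m>0\}
\]
under permutations and sign changes of the coordinates. For a linear subspace $L$, let $N(L)$ be the number of chambers that it meets.

\begin{lemma}\label{count}
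Let $z\ge1$. Every $d$-dimensional linear subspace $L\subset\R^m$ satisfies
\[
N(L)\le z^{d-m}\prod_{k=1}^m(z+2k-1).
\]
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ we have $N(\{0\})=0$ and $N(\R)=2\le z+1$.

Let $m\ge2$, and let $\pi:\R^m\to\R^{m-1}$ delete the last coordinate. Let $H$ range over the $2m-1$ hyperplanes $x_m=0$ and $x_m=\pm x_i$, $i<m$. If $L$ lies in one of them, then $N(L)=0$. So assume that $\dim(L\cap H)=d-1$ for all $H$.

Above each chamber $C$ of $\R^{m-1}$ lie $2m$ chambers of $\R^m$, stacked in the $x_m$-direction and separated by the hyperplanes $H$. Suppose that $L$ meets $j\ge1$ of these chambers. Join a point of $L$ in the lowest of them to a point of $L$ in the highest. This segment stays in the convex set $L\cap\pi^{-1}(C)$ and crosses at least $j-1$ of the hyperplanes. Thus $C$ meets $\pi L$, and it meets $\pi(L\cap H)$ for at least $j-1$ choices of $H$. Summing over $C$ and using the induction hypothesis,
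\[
N(L)\le N(\pi L)+\sum_H N\bigl(\pi(L\cap H)\bigr)
\le\bigl(z^{d-m+1}+(2m-1)z^{d-m}\bigr)\prod_{k=1}^{m-1}(z+2k-1),
\]
because $\dim\pi L\le d$, $\dim\pi(L\cap H)\le d-1$ and $z\ge1$. This is the claimed bound.
\end{proof}

\begin{lemma}\label{walk}
Let $X_1,\dots,X_m$ be i.i.d.\ symmetric random vectors in $\R^n$, and let $S_k=X_1+\dots+X_k$. For every $z\ge1$,
\[
\P\bigl\{0\in\intr\conv\{S_1,\dots,S_m\}\bigr\}\le z^{-n}(em)^{(z-1)/2}.
\]
\end{lemma}

\begin{proof}
Let $L=\{x\in\R^m:\sum_i x_iX_i=0\}$. For a chamber $C$, let $E_C$ be the event that $\dim L=m-n$ and $L$ meets $C$.

Suppose that $0$ is interior to the hull. Then the $X_i$ span $\R^n$, so $\dim L=m-n$. Also, the hull contains $-\eta(S_1+\dots+S_m)$ for some $\eta>0$, so $\sum_k\lambda_kS_k=0$ with all $\lambda_k>0$. The vector with coordinates $x_i=\lambda_i+\dots+\lambda_m$ then lies in $L\cap C_0$. Thus $E_{C_0}$ occurs.

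Permuting the $X_i$ and changing their signs preserves their joint law, so all $2^m m!$ events $E_C$ have the same probability. By Lemma~\ref{count}, at most $z^{-n}\prod_{k=1}^m(z+2k-1)$ of them occur at once. Since $\sum_{k\le m}1/k\le\ln(em)$,
\[
\P(E_{C_0})\le z^{-n}\prod_{k=1}^m\Bigl(1+\frac{z-1}{2k}\Bigr)\le z^{-n}(em)^{(z-1)/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{shell}
Let $\gamma$ be the standard Gaussian measure on $\R^n$. For every convex polytope $K\subset\R^n$ and every $r>0$,
\[
\gamma\bigl(K+[-r,r]^n\bigr)\le\gamma(\intr K)+nr.
\]
\end{lemma}

\begin{proof}
Add the segments $[-re_i,re_i]$, $i=1,\dots,n$, to $K$ one at a time. At step $i$, every nonempty section of the current convex set by a line parallel to $e_i$ is an interval, and it grows in length by $2r$. Empty sections stay empty. The one-dimensional Gaussian density is less than $1/2$, so by Fubini's theorem each step adds measure at most $r$. Finally, $\gamma(K)=\gamma(\intr K)$, since the boundary of $K$ lies in finitely many hyperplanes.
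\end{proof}

\section{Proof of the theorem}

Fix $T\ge1$, $r>0$ and an integer $q\ge1$. Put
\[
m=\lfloor qT\rfloor,\qquad S_k=B(k/q),\qquad Q=\conv\{S_q,S_{q+1},\dots,S_m\}.
\]

\emph{The path stays close to $Q$.} By the reflection principle, a one-dimensional standard Brownian motion $W$ satisfies $\P\{\max_{s\le1/q}|W(s)|>r\}\le2e^{-qr^2/2}$. Apply this to each coordinate of $B(k/q+s)-B(k/q)$, for $q\le k\le m$. Outside an event of probability at most $2nqTe^{-qr^2/2}$, the convex set $Q+[-r,r]^n$ contains the path $\{B(t):1\le t\le T\}$, and hence its convex hull.

\emph{Enlarging $Q$ costs little.} The polytope $K=Q-B(1)$ depends only on increments of $B$ after time $1$. It is therefore independent of $-B(1)$, whose law is $\gamma$. By Lemma~\ref{shell},
\[
\P\bigl\{0\in Q+[-r,r]^n\bigr\}=\E\,\gamma\bigl(K+[-r,r]^n\bigr)
\le\E\,\gamma(\intr K)+nr=\P\{0\in\intr Q\}+nr.
\]

Since $Q\subset\conv\{S_1,\dots,S_m\}$, these two steps give
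\begin{equation}\label{compare}
p_n(T)\le\P\bigl\{0\in\intr\conv\{S_1,\dots,S_m\}\bigr\}+nr+2nqTe^{-qr^2/2}.
\end{equation}
Hence, by Lemma~\ref{walk}, for every $z\ge1$,
\begin{equation}\label{main}
p_n(T)\le z^{-n}(eqT)^{(z-1)/2}+nr+2nqTe^{-qr^2/2}.
\end{equation}
It remains to choose the parameters.

\medskip\noindent
(a) Take $T=2^n$, $z=3$, $q=n^6$ and $r=1/(2n^2)$. Then \eqref{main} gives
\[
n\,p_n(2^n)\le e\,n^7(2/3)^n+\tfrac12+2^{n+1}n^8e^{-n^2/8}.
\]
The first and third terms are less than $10^{-3}$ at $n=100$, and they decrease for $n\ge100$. So the right side is less than $1$.

\medskip\noindent
(b) Fix $z$ with $1<z<2/a$, and put $\delta=2/z-a>0$. For large $n$ take $T=e^{an}$, $q=\lfloor e^{\delta n-1}\rfloor$ and $r=q^{-1/4}$. Then $eqT\le e^{2n/z}$, and \eqref{main} gives
\[
p_n(e^{an})\le e^{-(\ln z-1+1/z)\,n}+nq^{-1/4}+2n\,e^{2n-\sqrt q/2}.
\]
We have $\ln z-1+1/z>0$ because $z>1$, and $q$ grows exponentially in $n$. So all three terms are exponentially small in $n$. \qed

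\section{A remark on sharpness}

Inequality \eqref{compare} loses very little. Let $w_n(m)$ be the probability that the convex hull of $B(1),B(2),\dots,B(m)$ contains the origin. By inclusion of hulls, Brownian scaling, and \eqref{compare} with $q=n^6$ and $r=1/(2n^2)$,
\[
w_n(\lfloor T\rfloor)\le p_n(T)\le w_n(\lfloor n^6T\rfloor)+\frac1{2n}+2n^7Te^{-n^2/8}.
\]
By \cite[Theorem~5.2]{KVZ}, $w_n(m_n)\to\Phi(\tau)$ whenever $(\ln m_n-2n)/(2\sqrt n)\to\tau\in\R$, where $\Phi$ is the standard normal distribution function. The factor $n^6$ does not affect this condition, so
\[
p_n\bigl(e^{2n+2\tau\sqrt n}\bigr)\longrightarrow\Phi(\tau).
\]
This recovers Kabluchko's transition law for Brownian motion \cite[Theorem~1.4]{K} from its discrete counterpart, without the exact formula for $p_n$. In particular $p_n(e^{2n})\to1/2$, so the range $a<2$ in part~(b) cannot be enlarged.

\begin{thebibliography}{99}

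\bibitem{Ba} K.~Ball, The reverse isoperimetric problem for Gaussian measure, \emph{Discrete Comput. Geom.} 10 (1993), 411--420.

\bibitem{BZ} A.~Bolotin and D.~Zaporozhets, Absorption probabilities of random walks without symmetry or general position, arXiv:2610.33216 (2026).

\bibitem{C} T.~M.~Cover, The number of linearly inducible orderings of points in $d$-space, \emph{SIAM J. Appl. Math.} 15 (1967), 434--439.

\bibitem{E} R.~Eldan, Extremal points of high-dimensional random walks and mixing times of a Brownian motion on the sphere, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014), 95--110.

\bibitem{K} Z.~Kabluchko, Ornstein--Uhlenbeck spirals: absorption probabilities and conic intrinsic volumes, arXiv:2610.37911 (2026).

\bibitem{KT} Z.~Kabluchko and A.~Tarasov, Absorption probabilities for random convex hulls: distribution-freeness via the wall-crossing method, arXiv:2608.16752 (2026).

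\bibitem{KVZ} Z.~Kabluchko, V.~Vysotsky and D.~Zaporozhets, Convex hulls of random walks, hyperplane arrangements, and Weyl chambers, \emph{Geom. Funct. Anal.} 27 (2017), 880--918.

\bibitem{TY15} K.~Tikhomirov and P.~Youssef, Minimax of an $n$-dimensional Brownian motion, arXiv:1504.01778 (2015).

\bibitem{TY17} K.~Tikhomirov and P.~Youssef, When does a discrete-time random walk in $\R^n$ absorb the origin into its convex hull?, \emph{Ann. Probab.} 45 (2017), 965--1002.

\bibitem{W} J.~G.~Wendel, A problem in geometric probability, \emph{Math. Scand.} 11 (1962), 109--111.

\end{thebibliography}
\end{document}
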